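\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\udt}{\frac{\mathrm{d}}{\mathrm{d}t}}

\begin{document}

\title{A short proof of global existence and stability\\ for near-affine compressible elastodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hu, Tu, Wang and Wen showed that the expanding affine solution of compressible elastodynamics in $\R^d$, $d=2,3$, is globally stable under small $H^3$-perturbations. We give a self-contained proof of their theorem based on one unweighted energy inequality. The proof also improves each of their rates by a factor $(1+t)^{-1/2}$.
\end{abstract}

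\noindent\textbf{Keywords:} Compressible elastodynamics; affine motion; global stability; energy method.

\tableofcontents

\section{Introduction}\label{sec:intro}

This paper concerns the Cauchy problem
\begin{equation}\label{euler}
\begin{cases}
\partial_t\rho+\operatorname{div}(\rho u)=0,\\
\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla\rho^\gamma=\operatorname{div}(\rho FF^\top),\\
\partial_tF+u\cdot\nabla F=\nabla u\,F,\\
(\rho,u,F)|_{t=0}=(\rho_0,u_0,F_0)
\end{cases}
\end{equation}
for a compressible elastic medium filling $\R^d$, $d=2,3$, with density $\rho$, velocity $u$, deformation gradient $F$ and adiabatic exponent $\gamma>1$. Our conventions are $(\nabla u)_{ij}=\partial_ju_i$ and $(\operatorname{div}M)_i=\partial_jM_{ij}$, with summation over repeated indices.

Near a state of rest, the long-time theory of elastic waves depends on dispersion and on the structure of the nonlinearity. Small compressible waves in three dimensions can break down, as shown by John \cite{John}. They are global under a null condition, by the work of Sideris \cite{Sideris00} and Agemi \cite{Agemi}. For incompressible materials, small data global existence is due to Sideris and Thomases \cite{ST} in three dimensions and to Lei \cite{Lei} in two.

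Expansion is another source of global solutions. Serre \cite{Serre} and Grassin \cite{Grassin} used it for the compressible Euler equations. Sideris \cite{Sideris17} found expanding affine motions of a gas surrounded by vacuum, and their stability was proved by Had\v zi\'c and Jang \cite{HJ} and by Shkoller and Sideris \cite{SS}. Radial perturbations of expanding self-gravitating elastic balls were recently treated by Jang and Leslie \cite{JL}. For \eqref{euler}, the affine motion $x=(1+t)y$ gives the solution
\begin{equation}\label{affine}
\bar\rho=(1+t)^{-d},\qquad \bar u=\frac{x}{1+t},\qquad \bar F=(1+t)I,
\end{equation}
whose global stability was established by Hu, Tu, Wang and Wen \cite{HTWW}. Our aim is a simpler proof of that result.

By a \emph{strong solution} we mean a distributional solution of \eqref{euler} for which $(\rho-\bar\rho,u-\bar u,F-\bar F)$ is continuous in time with values in $H^3(\R^d)$.

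\begin{theorem}\label{main}
Let $d\in\{2,3\}$ and $\gamma>1$. There are $\varepsilon_0,C>0$, depending only on $d$ and $\gamma$, with the following property. Suppose that, for some diffeomorphism $\xi_0$ of $\R^d$ and some $\varepsilon\le\varepsilon_0$,
\begin{equation}\label{data}
\begin{cases}
\rho_0\det F_0=1,\qquad F_0\circ\xi_0=\nabla\xi_0,\\[1mm]
\|\rho_0-1\|_{H^3}+\|u_0-x\|_{H^3}+\|F_0-I\|_{H^3}+\|\xi_0^{-1}-x\|_{H^4}\le\varepsilon.
\end{cases}
\end{equation}
Then \eqref{euler} has a unique global strong solution. For $t\ge0$ and $i=0,1,2,3$ it obeys
\begin{equation}\label{rates}
\begin{cases}
\|\nabla^i(\rho-\bar\rho)(t)\|_{L^2}\le C\varepsilon(1+t)^{-\frac d2-1-i},\\[1mm]
\|\nabla^i(u-\bar u,\,F-\bar F)(t)\|_{L^2}\le C\varepsilon(1+t)^{\frac d2-i}.
\end{cases}
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.1]{HTWW}, where the hypotheses are the same and both exponents are larger by $\frac12$.

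Like \cite{HTWW}, we work with the flow map $\xi$. The global estimates of that paper are made on $\xi/(1+t)-y$, which solves a wave equation with damping $\frac2{1+t}\partial_t$. They use a functional with several time weights, cross terms and a separate top-order pressure term. We estimate the displacement $w=\xi-(1+t)y$ instead. It solves
\[
\partial_t^2w=A\big((1+t)I+\nabla w\big)\nabla^2w,
\]
where $A$ is the identity plus a nonnegative symmetric tensor, homogeneous of degree less than $-2$. By homogeneity, the derivatives of the coefficients are $O((1+t)^{-3})$. Every error term in the ordinary wave energy $E$ contains such a derivative, so
\[
E'\le C(1+t)^{-3}E,
\]
and $E$ stays bounded. This estimate holds for the frequency-truncated equation as well. The solution can therefore be constructed on $[0,\infty)$ at once, without a local existence theory. The Eulerian rates then come from scaling, because $\xi$ is a near-identity map followed by a dilation.

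The ingredients have precedents. The Lagrangian equation is the one derived in \cite[Section 2.1]{HTWW}. The unknown $w$ also appears in \cite[Section 2.3]{HTWW}, where it serves only to produce local approximate solutions. It is well known that multiplication by $1+t$ removes the damping $\frac2{1+t}\partial_t$; see \cite{DLR}. The idea that expansion makes the effect of the pressure integrable in time comes from the work on gases cited above. Energy estimates for quasilinear wave systems and Friedrichs' truncation scheme are classical \cite{HKM,BCD}, and Lemma \ref{lem:comp} is a special case of known results on Sobolev diffeomorphisms \cite{IKT}. We prove everything that we need from these sources.

Section \ref{sec:lag} solves the Lagrangian problem. Section \ref{sec:eul} returns to Eulerian coordinates and proves Theorem \ref{main}.

\section{Global existence in Lagrangian coordinates}\label{sec:lag}

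We write
\[
\tau=1+t,\qquad D=(\partial_t,\nabla),\qquad S_T=\R^d\times(0,T).
\]
Multi-indices are spatial, $|\cdot|$ is the Euclidean norm of a tensor, $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(\R^d)$, and $\|f\|_{H^k}^2=\sum_{i\le k}\|\nabla^if\|_{L^2}^2$. Constants $C$ depend only on $d$ and $\gamma$. Since $d\le3$, the embeddings $H^2\subset C_b$ and $H^1\subset L^4$ give
\begin{equation}\label{product}
\|\partial^\mu f\,\partial^\nu g\|_{L^2}\le C\|f\|_{H^2}\|g\|_{H^k},\qquad |\mu|+|\nu|\le k\le2.
\end{equation}
In particular, $H^2$ and $H^3$ are algebras. We fix $\delta=\delta(d)\in(0,1]$ so that, for matrix fields $G$ and $G'$,
\begin{equation}\label{delta}
\|G\|_{H^2}\le\delta\quad\Longrightarrow\quad \|G\|_{L^\infty}\le\tfrac12,\qquad \|GG'\|_{H^2}\le\tfrac12\|G'\|_{H^2}.
\end{equation}

\subsection{Reformulation as a wave system}

For matrices $M$ with $\det M>0$, define
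\begin{equation}\label{A}
A_{ijkl}(M)=\delta_{ik}\delta_{jl}+\gamma(\det M)^{1-\gamma}(M^{-\top})_{ij}(M^{-\top})_{kl}.
\end{equation}
We use the abbreviation $(A\nabla^2z)_i=A_{ijkl}\partial_j\partial_lz_k$.

\begin{lemma}\label{lem:equiv}
Let $\xi(y,t)$ be of class $C^2$, and let each $\xi(\cdot,t)$ be an orientation-preserving diffeomorphism of $\R^d$. Define $(\rho,u,F)$ by
\begin{equation}\label{dictionary}
(\rho,u,F)\circ\xi=\big((\det\nabla\xi)^{-1},\ \partial_t\xi,\ \nabla\xi\big).
\end{equation}
Then the three differential equations in \eqref{euler} hold if and only if
\begin{equation}\label{wave}
\partial_t^2\xi=A(\nabla\xi)\nabla^2\xi.
\end{equation}
\end{lemma}

\begin{proof}
Put $B=(\nabla\xi)^{-\top}$ and $\partial_j=\partial_{y_j}$. Under $x=\xi(y,t)$, the operators $\partial_t+u\cdot\nabla_x$, $F_{jm}\partial_{x_j}$ and $\partial_{x_i}$ become $\partial_t$, $\partial_m$ and $B_{ij}\partial_j$. The equation for $F$ thus becomes the identity $\partial_t\nabla\xi=\nabla\partial_t\xi$. Jacobi's formula gives
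\[
\partial_t\log(\rho\circ\xi)=-B_{kl}\partial_l\partial_t\xi_k,\qquad
\partial_m\log(\rho\circ\xi)=-B_{kl}\partial_l\partial_m\xi_k.
\]
The first relation is the continuity equation, and the second says that $\partial_{x_k}(\rho F_{km})=0$. Hence the momentum equation, divided by $\rho$, reads
\[
\partial_t^2\xi_i=F_{jm}\partial_{x_j}F_{im}-\gamma\rho^{\gamma-1}\partial_{x_i}\log\rho
=\Delta\xi_i+\gamma(\det\nabla\xi)^{1-\gamma}B_{ij}B_{kl}\partial_j\partial_l\xi_k.
\]
This is \eqref{wave}.
\end{proof}

The rest of this section proves the following result.

\begin{theorem}\label{thm:lag}
There is $C_0=C_0(d,\gamma)\ge1$ with the following property. If $(w_0,w_1)\in H^4\times H^3$ and $N_0:=\|(w_1,\nabla w_0)\|_{H^3}\le\delta/(2C_0)$, then \eqref{wave} has a $C^2$ solution $\xi=\tau y+w$ with
\[
w\in C([0,\infty);H^4)\cap C^1([0,\infty);H^3),\qquad (w,\partial_tw)|_{t=0}=(w_0,w_1),
\]
and
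\begin{equation}\label{bound}
\|Dw(t)\|_{H^3}\le C_0N_0\qquad\text{for all }t\ge0.
\end{equation}
\end{theorem}

\subsection{A priori estimates}\label{sub:apriori}

In this subsection, $w$ is any $C^1$ vector field with $\|Dw(t)\|_{H^3}\le\delta$ for $0\le t\le T$. We associate with it
\[
a=A(\tau I+\nabla w),\qquad Lz=\partial_t^2z-a\nabla^2z,
\]
so that \eqref{wave} for $\xi=\tau y+w$ is the equation $Lw=0$. The decay produced by the expansion is recorded in the next lemma.

\begin{lemma}\label{lem:coef}
For $|\alpha|\le3$ we have
\begin{gather}
\|a\|_{L^\infty}\le C,\qquad \|Da\|_{L^\infty}+\|\nabla a\|_{H^2}\le C\tau^{-3},\label{coef}\\
\|[L,\partial^\alpha]w\|_{H^{3-|\alpha|}}\le C\tau^{-3}\|Dw\|_{H^3}.\label{comm}
\end{gather}
\end{lemma}

\begin{proof}
Let $G=\nabla w$. By \eqref{delta}, the matrix $I+G/\tau$ lies in the compact set $\{|M-I|\le\frac12\}$, near which $A$ is smooth. The first term of \eqref{A} is constant, and the second is homogeneous of degree $-2-d(\gamma-1)<-2$. Therefore
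\[
|A(\tau I+G)|\le C,\qquad |(\nabla_M^mA)(\tau I+G)|\le C\tau^{-2-m}\le C\tau^{-3}\quad(m=1,2,3).
\]
The chain rule now gives $|\partial_ta|\le C\tau^{-3}(1+|\partial_tG|)$ and
\[
\sum_{m=1}^3|\nabla^ma|\le C\tau^{-3}(1+|\nabla G|)^2\sum_{m=1}^3|\nabla^mG|.
\]
Since $\|DG\|_{L^\infty}\le C\|Dw\|_{H^3}\le C$, this proves \eqref{coef}.

Next, $[L,\partial^\alpha]w=\partial^\alpha(a\nabla^2w)-a\nabla^2\partial^\alpha w$. This function and its spatial derivatives up to order $3-|\alpha|$ are sums of products $\partial^\mu\nabla a\,\partial^\nu\nabla^2w$ with $|\mu|+|\nu|\le2$. So \eqref{comm} follows from \eqref{product} and \eqref{coef}.
\end{proof}

The usual energy for $L$ is
\[
e[z](t)=\int_{\R^d}\big(|\partial_tz|^2+a_{ijkl}\,\partial_jz_i\,\partial_lz_k\big)\,dy.
\]
The second term of \eqref{A} contributes a positive multiple of a square. Hence $\|Dz\|_{L^2}^2\le e[z]\le C\|Dz\|_{L^2}^2$.

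\begin{lemma}\label{lem:energy}
If $z\in H^2(S_T)$, then $e[z]$ is absolutely continuous on $[0,T]$ and
\begin{equation}\label{energy}
\udt e[z]\le2\langle Lz,\partial_tz\rangle+C\tau^{-3}e[z].
\end{equation}
\end{lemma}

\begin{proof}
For smooth $z$ with bounded support, the symmetry $a_{ijkl}=a_{klij}$ and one integration by parts give
\[
\udt e[z]=2\langle Lz,\partial_tz\rangle+\int_{\R^d}\big(\partial_ta_{ijkl}\,\partial_jz_i-2\,\partial_ja_{ijkl}\,\partial_tz_i\big)\partial_lz_k\,dy.
\]
The time-integrated identity extends to $H^2(S_T)$ by density, because $a$ and $Da$ are bounded and $H^1(S_T)\subset C([0,T];L^2)$. Now apply \eqref{coef}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lag}}

\subsubsection*{Step 1: Global approximate solutions}

Let $\Pi_n$ be the orthogonal projection of $L^2$ onto the subspace $X_n$ of fields with Fourier support in the ball of radius $n$ about the origin. Consider
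\begin{equation}\label{truncated}
\partial_t^2w=\Pi_n\big(A(\tau I+\nabla w)\nabla^2w\big),\qquad (w,\partial_tw)|_{t=0}=(\Pi_nw_0,\Pi_nw_1).
\end{equation}
All $H^k$ norms are equivalent on $X_n$. Thus \eqref{truncated} is an ordinary differential equation for $(w,\partial_tw)$, whose vector field is bounded and Lipschitz on the open subset $\{\|Dw\|_{H^3}<\delta\}$ of $X_n\times X_n$. It has a solution for as long as $\|Dw\|_{H^3}$ does not reach $\delta$.

Since $\Pi_nLw=0$ and $\partial_tw\in X_n$, we have $\langle\partial^\alpha Lw,\partial_t\partial^\alpha w\rangle=0$. Hence, by \eqref{comm},
\[
\langle L\partial^\alpha w,\partial_t\partial^\alpha w\rangle=\langle[L,\partial^\alpha]w,\partial_t\partial^\alpha w\rangle\le C\tau^{-3}\|Dw\|_{H^3}^2,\qquad|\alpha|\le3.
\]
The quantity $E=\sum_{|\alpha|\le3}e[\partial^\alpha w]$ is comparable to $\|Dw\|_{H^3}^2$, so \eqref{energy} yields
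\begin{equation}\label{key}
\udt E\le C(1+t)^{-3}E.
\end{equation}
By Gronwall's inequality, $\|Dw(t)\|_{H^3}\le C_0N_0$ for a constant $C_0=C_0(d,\gamma)\ge1$. This is the constant of the theorem. As $C_0N_0\le\delta/2$, the solution of \eqref{truncated} is global and satisfies \eqref{bound}. We denote it by $w^n$.

\subsubsection*{Step 2: Passage to the limit}

By \eqref{truncated} and Lemma \ref{lem:coef}, $\|\partial_t^2w^n\|_{H^2}\le C$. Also $\|w^n(t)\|_{H^3}\le\|w_0\|_{H^3}+\delta t$. Together with \eqref{bound}, these estimates bound $w^n$, $Dw^n$ and $D^2w^n$ uniformly on each $S_T$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C^1_{\rm loc}(\R^d\times[0,\infty))$. The limit $w$ has data $(w_0,w_1)$, and it inherits all these estimates by weak lower semicontinuity.

Along the subsequence, $A(\tau I+\nabla w^n)\to A(\tau I+\nabla w)$ boundedly and pointwise, and $\nabla^2w^n\rightharpoonup\nabla^2w$ in $L^2(S_T)$. Moreover, $\Pi_n$ tends strongly to the identity. Testing \eqref{truncated} against a function in $C_c^\infty(S_T)$ therefore gives $Lw=0$. From now on, $a$, $L$ and $e$ are those associated with this $w$.

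\subsubsection*{Step 3: Continuity in time}

By Step 2, $Dw$ is Lipschitz in time with values in $H^2$. To treat its third derivatives, fix $|\alpha|=2$ and put $z=\partial^\alpha w\in H^2(S_T)$. By \eqref{comm},
\[
f:=Lz=[L,\partial^\alpha]w\in L^\infty(0,T;H^1).
\]
Let $Q_hg=(g(\cdot+h\omega)-g)/h$, where $\omega$ is a coordinate vector of $\R^d$. Then
\[
LQ_hz=Q_hf+(Q_ha)\,\nabla^2z(\cdot+h\omega).
\]
As $h\to0$, the right side converges in $L^2(S_T)$, because $Q_ha$ converges boundedly and pointwise. Also $DQ_hz(0)$ converges in $L^2$, because $Dz(0)\in H^1$. Apply \eqref{energy} and Gronwall's inequality to $Q_hz-Q_{h'}z$. This shows that $Q_hDz$ is Cauchy in $C([0,T];L^2)$, so its limit $\omega\cdot\nabla Dz$ belongs to that space.

Thus $Dw\in C([0,\infty);H^3)$. Since $w_0\in H^4$, it follows that $w\in C([0,\infty);H^4)\cap C^1([0,\infty);H^3)$. Finally, $\nabla Dw$ and $\partial_t^2w=a\nabla^2w$ are continuous, so $w$ is $C^2$. \qed

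\section{Global well-posedness in Eulerian coordinates}\label{sec:eul}

\subsection{Change of variables}

One lemma will handle both the initial data and the solution. Let $\mathcal B$ be the set of maps $\eta:\R^d\to\R^d$ with $\|\eta-\id\|_{H^3}\le\delta$, equipped with the $H^3$ distance.

\begin{lemma}\label{lem:comp}
Every $\eta\in\mathcal B$ is an orientation-preserving $C^1$ diffeomorphism. For $k=0,1,2,3$, the map $(f,\eta)\mapsto f\circ\eta^{-1}$ is continuous from $H^k\times\mathcal B$ to $H^k$, and $\|f\circ\eta^{-1}\|_{H^k}\le C\|f\|_{H^k}$.
\end{lemma}

\begin{proof}
By \eqref{delta}, $|\nabla\eta-I|\le\frac12$. The contraction principle and the inverse function theorem give the first claim and show that $\eta^{-1}$ is $2$-Lipschitz. Consequently $\|\eta_1^{-1}-\eta_2^{-1}\|_{L^\infty}\le2\|\eta_1-\eta_2\|_{L^\infty}$ on $\mathcal B$.

For $k=0$, the bound is a change of variables. Continuity in $\eta$ follows from the last inequality when $f\in C_c^\infty$, and joint continuity follows by density and the bound. To pass from $k\le2$ to $k+1$, write
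\[
\nabla(f\circ\eta^{-1})=\big(\nabla f\,(\nabla\eta)^{-1}\big)\circ\eta^{-1},\qquad
(\nabla\eta)^{-1}=I+\sum_{m\ge1}(I-\nabla\eta)^m.
\]
By \eqref{delta}, the series converges in $H^2$, uniformly on $\mathcal B$. By \eqref{product}, the map $(f,\eta)\mapsto\nabla f\,(\nabla\eta)^{-1}$ is then continuous from $H^{k+1}\times\mathcal B$ to $H^k$, and its value has norm at most $C\|f\|_{H^{k+1}}$. The induction hypothesis finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\subsubsection*{Step 1: Existence}

Take $\varepsilon_0\le\delta$, so that $\zeta:=\xi_0^{-1}\in\mathcal B$. Put $w_0=\xi_0-\id$ and $w_1=u_0\circ\xi_0-\id$. By \eqref{data} and Lemma \ref{lem:comp}, the triple
\[
(w_0,\,w_1,\,\nabla w_0)=(\id-\zeta,\ u_0-\zeta,\ F_0-I)\circ\zeta^{-1}
\]
has $H^3$ norm at most $C\varepsilon$. For small $\varepsilon_0$, Theorem \ref{thm:lag} provides a solution $\xi=\tau y+w$ of \eqref{wave}. From \eqref{bound} and an integration in time,
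\begin{equation}\label{wsmall}
\|Dw\|_{H^3}+\|w/\tau\|_{H^3}\le C\varepsilon.
\end{equation}
After decreasing $\varepsilon_0$, we thus have $\xi=\tau\eta$, where $\eta=\id+w/\tau$ is a continuous curve in $\mathcal B$. By Lemmas \ref{lem:comp} and \ref{lem:equiv}, formula \eqref{dictionary} defines a global solution of \eqref{euler}. By \eqref{data}, its initial value is $(\rho_0,u_0,F_0)$.

\subsubsection*{Step 2: Regularity estimates}

Subtracting \eqref{affine} from \eqref{dictionary} gives
\[
\big(\tau^{d+1}(\rho-\bar\rho),\ u-\bar u,\ F-\bar F\big)(x,t)=(g\circ\eta^{-1})(x/\tau,t),
\]
where
\[
g=\Big(\frac{\tau}{\det(I+\nabla w/\tau)}-\tau,\quad \partial_tw-\frac w\tau,\quad \nabla w\Big).
\]
The function $p=1-\det(I+\nabla w/\tau)$ is a polynomial in $\nabla w/\tau$ without constant term, so $\|p\|_{H^3}\le C\varepsilon/\tau$. The first entry of $g$ is $\tau\sum_{m\ge1}p^m$, and for small $\varepsilon_0$ this series converges in the algebra $H^3$, uniformly in $t$. With \eqref{wsmall}, we conclude that $g\in C([0,\infty);H^3)$ and $\|g\|_{H^3}\le C\varepsilon$. By Lemma \ref{lem:comp}, the same is true of $g\circ\eta^{-1}$. Dilations act continuously on $H^3$, and
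\[
\big\|\nabla^i[f(\cdot/\tau)]\big\|_{L^2}=\tau^{\frac d2-i}\|\nabla^if\|_{L^2}.
\]
Hence $(\rho,u,F)$ is a strong solution and satisfies \eqref{rates}.

\subsubsection*{Step 3: Uniqueness}

Let $(\tilde\rho,\tilde u,\tilde F)$ be any strong solution on $[0,T]$ with the same data; we do not assume that it is small. These functions and their first spatial derivatives are continuous, and $\tilde\rho$, $\nabla\tilde u$, $\tilde F$ are bounded. By their equations, $\tilde\rho$ and $\tilde F$ are $C^1$ in $(x,t)$. The problem
\[
\partial_t\tilde\xi=\tilde u\circ\tilde\xi,\qquad\tilde\xi|_{t=0}=\xi_0,
\]
defines a $C^1$ family of orientation-preserving diffeomorphisms on $[0,T]$.

Both $\nabla\tilde\xi$ and $\tilde F\circ\tilde\xi$ solve $\partial_tM=(\nabla\tilde u\circ\tilde\xi)M$ with $M(0)=\nabla\xi_0$, so they coincide. By the continuity equation and Jacobi's formula, $(\tilde\rho\circ\tilde\xi)\det\nabla\tilde\xi$ keeps its initial value $1$. Thus \eqref{dictionary} holds for this solution. In particular $\tilde\rho>0$, and the momentum equation shows that $\tilde u$ is $C^1$. Therefore $\tilde\xi$ is $C^2$, and it solves \eqref{wave} by Lemma \ref{lem:equiv}. Since $\tilde F$ and $\tilde\rho$ are bounded, $\nabla\tilde\xi$ stays in a compact subset of $\{\det M>0\}$, as does $\nabla\xi$. On such a set $A$ is bounded and Lipschitz.

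The second derivatives of $\tilde w=\tilde\xi-\tau y$ are
\[
\nabla^2\tilde w=(\nabla\tilde F\,\tilde F)\circ\tilde\xi,\qquad
\partial_t\nabla\tilde w=(\nabla\tilde u\,\tilde F-\nabla\bar u\,\bar F)\circ\tilde\xi,\qquad
\partial_t^2\tilde w=A(\nabla\tilde\xi)\nabla^2\tilde w.
\]
As $dy=\tilde\rho\,dx$, they all lie in $L^2(S_T)\cap L^\infty(S_T)$. The difference $z=\tilde w-w$ vanishes at $t=0$ together with $Dz$, so integration in time gives $z\in H^2(S_T)$. Moreover,
\[
|Lz|=\big|\big(A(\nabla\tilde\xi)-A(\nabla\xi)\big)\nabla^2\tilde w\big|\le K|\nabla z|,
\]
with $K$ depending on $T$ and on the two solutions. Now \eqref{energy} gives $\udt e[z]\le(K+C)e[z]$, while $e[z](0)=0$. Hence $\tilde\xi=\xi$, and the two solutions agree by \eqref{dictionary}. \qed

\begin{thebibliography}{99}

\bibitem{Agemi} R. Agemi, Global existence of nonlinear elastic waves, \emph{Invent. Math.} 142 (2000), 225--250.

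\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{DLR} M. D'Abbicco, S. Lucente and M. Reissig, A shift in the Strauss exponent for semilinear wave equations with a not effective damping, \emph{J. Differential Equations} 259 (2015), 5040--5073.

\bibitem{Grassin} M. Grassin, Global smooth solutions to Euler equations for a perfect gas, \emph{Indiana Univ. Math. J.} 47 (1998), 1397--1432.

\bibitem{HJ} M. Had\v zi\'c and J. Jang, Expanding large global solutions of the equations of compressible fluid mechanics, \emph{Invent. Math.} 214 (2018), 1205--1266.

\bibitem{HTWW} X. Hu, Y. Tu, C. Wang and H. Wen, Global existence and stability of near-affine solutions of compressible elastodynamics, arXiv:2512.16505 (2025).

\bibitem{HKM} T. J. R. Hughes, T. Kato and J. E. Marsden, Well-posed quasi-linear second-order hyperbolic systems with applications to nonlinear elastodynamics and general relativity, \emph{Arch. Ration. Mech. Anal.} 63 (1977), 273--294.

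\bibitem{IKT} H. Inci, T. Kappeler and P. Topalov, On the regularity of the composition of diffeomorphisms, \emph{Mem. Amer. Math. Soc.} 226 (2013), no. 1062.

\bibitem{JL} J. Jang and T. M. Leslie, Stability of self-similar expansions for self-gravitating hyperelastic bodies, arXiv:2611.19102 (2026).

\bibitem{John} F. John, Formation of singularities in elastic waves, in \emph{Lecture Notes in Physics} 195, Springer, 1984, 194--210.

\bibitem{Lei} Z. Lei, Global well-posedness of incompressible elastodynamics in two dimensions, \emph{Comm. Pure Appl. Math.} 69 (2016), 2072--2106.

\bibitem{Serre} D. Serre, Solutions classiques globales des \'equations d'Euler pour un fluide parfait compressible, \emph{Ann. Inst. Fourier} 47 (1997), 139--153.

\bibitem{SS} S. Shkoller and T. C. Sideris, Global existence of near-affine solutions to the compressible Euler equations, \emph{Arch. Ration. Mech. Anal.} 234 (2019), 115--180.

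\bibitem{Sideris00} T. C. Sideris, Nonresonance and global existence of prestressed nonlinear elastic waves, \emph{Ann. of Math.} 151 (2000), 849--874.

\bibitem{Sideris17} T. C. Sideris, Global existence and asymptotic behavior of affine motion of 3D ideal fluids surrounded by vacuum, \emph{Arch. Ration. Mech. Anal.} 225 (2017), 141--176.

\bibitem{ST} T. C. Sideris and B. Thomases, Global existence for three-dimensional incompressible isotropic elastodynamics, \emph{Comm. Pure Appl. Math.} 60 (2007), 1707--1730.

\end{thebibliography}

\end{document}
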